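\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\A}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\len}{length}

\begin{document}

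\title{Tropical Elimination in Arbitrary Relative Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Sturmfels--Tevelev multiplicity formula to maps with fibers of any dimension, and to all points of the tropical image. Its numerical form also holds for modules over noncommutative tori, and for abstract tropical varieties that satisfy the Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}

To eliminate variables from a system of Laurent polynomial equations is to project a subvariety of a torus. Let $K$ be an algebraically closed field with a real valuation, possibly trivial. Fix an irreducible closed subvariety $X\subset\TT^n$ and a homomorphism $\alpha:\TT^n\to\TT^d$, with linear map $\A:\ZZ^n\to\ZZ^d$. Let $Y$ be the closure of $\alpha(X)$, and put $e=\dim Y$ and $r=\dim X-e$. As sets, the tropicalizations satisfy $\cT(Y)=\A(\cT(X))$. Our subject is the relation between their multiplicities.

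A {\em chain} is a finite sum $\Sigma=\sum m_\sigma[\sigma]$ of polyhedra of equal dimension with rational slopes, taken up to subdivision. We represent chains on polyhedral complexes. A {\em tropical cycle} is a balanced chain, such as $\cT(X)$. Let $N_\sigma$ be the lattice of integer vectors parallel to $\sigma$, and let $\ind(\sigma)$ be the index of $\A(N_\sigma)$ in its saturation. Sturmfels and Tevelev \cite[Theorem 1.1]{ST} proved, for the trivial valuation, that if $X\to Y$ is generically finite of degree $\delta$ then
\begin{equation}\label{ST}
\delta\cdot m_w\,=\sum_{\sigma\,:\,w\in\A(\sigma)} m_\sigma\cdot\ind(\sigma).
\end{equation}
Here $\sigma$ runs over the maximal cells of $\cT(X)$, and $m_w$ is the multiplicity of $\cT(Y)$ at a {\em general} point $w$, meaning a point outside some finite union of polyhedra of dimension less than $e$. In short, $\A_*\cT(X)=\delta\cdot\cT(Y)$. When $r>0$, the push-forward $\A_*\cT(X)$ is zero and says nothing about $Y$.

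To state a formula for every $r$ we need the following notions.
\begin{itemize}
\item If the image of a chain $\Sigma$ has dimension at most $e$, its {\em weighted fiber} over a general point $w$ is
$$\Sigma_w\,=\sum_{\sigma\,:\,w\in\A(\sigma)}m_\sigma\cdot\ind(\sigma)\cdot[\sigma\cap\A^{-1}(w)].$$
\item The {\em recession cycle} $\rec(\Sigma)$ is obtained by replacing each $\sigma$ with its recession cone $\rec(\sigma)$ and dropping the cones of smaller dimension.
\item Let $\delta$ be the number of irreducible components of the geometric generic fiber of $X\to Y$, counted with multiplicity. These components are conjugate over $K(Y)$. Hence they all have the same tropicalization $\Phi$ for the trivial valuation on $\overline{K(Y)}$. It is an $r$-dimensional weighted fan in $\ker\A$.
\item A {\em sheet} is the tropicalization of an irreducible variety, over an algebraically closed valued extension of $K$, whose recession cycle is $\Phi$.
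\end{itemize}
For $r=0$, the number $\delta$ is the degree of the map, and a sheet is a point of multiplicity one. Our main result has no hypothesis on $\alpha$.

\begin{theorem}\label{main}
Let $X\subset\TT^n$ be irreducible and let $\alpha$ be any homomorphism.
\begin{enumerate}
\item For general $w\in\cT(Y)$, the weighted fiber $\cT(X)_w$ is a sum of exactly $\delta\cdot m_w$ sheets. In particular $\rec(\cT(X)_w)=\delta\, m_w\,\Phi$. That is, if $u$ is a general point of $\Phi$, of multiplicity $m_u$, then
\begin{equation}\label{formula}
m_w\,=\,\frac1{\delta\cdot m_u}\sum_{\substack{\sigma\,:\,w\in\A(\sigma)\\ u\in\rec(\sigma)}}m_\sigma\cdot\ind(\sigma).
\end{equation}
\item Let $w\in\cT(Y)$ be arbitrary, and let $Z_1,\ldots,Z_s$ be the connected components of $\cT(X)\cap\A^{-1}(w)$. The cycle of the initial degeneration $\ini_wY$ has a decomposition
$$\delta\cdot[\ini_wY]\,=\,Y_1+\cdots+Y_s$$
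into nonzero effective cycles with the following property. For general $w'\in\cT(Y)$ near $w$, the part of $\cT(X)_{w'}$ contributed by the cells that meet $Z_j$ is a sum of sheets, whose number is the multiplicity of the fan $\cT(Y_j)$ at $w'-w$.
\end{enumerate}
\end{theorem}

Since no $Y_j$ is zero, we obtain a tropical version of Zariski's connectedness theorem.

\begin{corollary}
If $\ini_wY$ has $m$ irreducible components, counted with multiplicity, then $\cT(X)\cap\A^{-1}(w)$ has at most $\delta\cdot m$ connected components. In particular, if $X\to\TT^d$ is dominant with geometrically integral generic fiber, then every fiber of $\cT(X)\to\RR^d$ is connected.
\end{corollary}

\begin{remark}
Baker, Payne and Rabinoff \cite{BPR} and Osserman and Payne \cite{OP} extended \eqref{ST} to nontrivial valuations, and to non-regular points with finite preimage. There are also versions for skeletons \cite{GRW} and toroidal embeddings \cite{Gr}. These results give information about $Y$ only if $r=0$. Cueto, Tobis and Yu \cite{CTY} treated maps that become generically finite after dividing by a torus that acts on $X$. One can also force $r=0$ by cutting $X$ with general hypersurfaces. That yields $\cT(Y)$ up to a scalar, after computing a stable intersection, but it discards the fibers that Theorem~\ref{main} describes.
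\end{remark}

The numerical formula \eqref{formula} does not depend on commutativity. In Section~2 we attach a tropical cycle to any finitely generated module over a crossed product of a valued division ring with a lattice. In Section~3 we prove the formula in that setting (Theorem~\ref{modules}). This includes a proof of \eqref{ST} that uses no intersection theory.

Theorem~\ref{main} is proved in Section~4. The only quantity on the right of \eqref{formula} that is not read off from $\cT(X)$ is the integer $\delta\cdot m_u$, and Proposition~\ref{sharp} shows that it cannot be dispensed with. Section~5 treats tropical varieties that need not come from algebra at all, such as Bergman fans of arbitrary matroids.

Here is a small case in which the fibers are not torus orbits.

\begin{example}
Let $X\subset\TT^4$ be the surface
$$x=(s+t)^2,\qquad y=(s+t-1)^3,$$
and let $\alpha(x,y,s,t)=(x,y)$. We use the trivial valuation. The general fiber is a line $s+t=\mathrm{const}$. Thus $\delta=1$, and $\Phi$ has three rays of multiplicity one, spanned by $u_1=(0,0,1,0)$, $u_2=(0,0,0,1)$ and $u_3=(0,0,-1,-1)$. The fan $\cT(X)$ is a linear image of a Bergman fan and has ten maximal cones. Three of them contain $u_1$, and their other rays are spanned by
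$$(2,0,1,1),\qquad(0,1,0,0),\qquad(-2,-3,-1,-1).$$
These cones have multiplicities $1,3,1$ and indices $2,1,1$. By \eqref{formula}, the rays $(1,0)$, $(0,1)$, $(-2,-3)$ of $\cT(Y)$ have multiplicities $2,3,1$. Using $u_3$ instead, we find multiplicities $2,3,1$ and indices $1,1,1$, with the same result. So the Newton polygon of $Y$ has vertices $(0,0)$, $(3,0)$, $(0,2)$. Indeed, $Y$ is the curve $(y+3x+1)^2=x(x+3)^2$.
\end{example}

We use the following standard facts about tropical cycles \cite{AR,AHR}. Push-forwards, recession cycles and weighted fibers of tropical cycles are balanced; the last of these are transverse intersections. A cycle has the same degree as its recession cycle, so a nonzero effective cycle has a nonzero recession cycle.

\section{Multiplicities and Slopes}

In this section we interpret tropical multiplicities as dimensions of vector spaces. For the trivial valuation, the set underlying our construction is the invariant of Brookes and Groves \cite{BG}, whose polyhedrality is due to Wadsley \cite{W1}. Kielak \cite{Ki} constructed Newton polytopes for square matrices over the same rings. We follow the plan by which Maclagan and Rinc\'on \cite{MR} proved balancing for tropical ideals, namely specializing variables until the dimension is zero. The additional tool is a functorial decomposition by slopes.

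\begin{notation}
Let $D$ be a division ring with a real valuation $\val$, possibly trivial. Let $M\simeq\ZZ^n$ be a lattice with dual $N$. A {\em twisted torus} is an associative ring $R=\bigoplus_{a\in M}Dx^a$, with $x^0=1$, such that
\begin{itemize}
\item each $x^a$ is a unit, and conjugation by $x^a$ preserves $D$ and $\val$;
\item $x^ax^b=c_{a,b}\,x^{a+b}$, where $c_{a,b}\in D$ has valuation zero.
\end{itemize}
Examples are $K[\TT^n]$ and rings of $q$-difference operators with $\val q=0$. We write $x_1,\ldots,x_n$ for the monomials given by a basis of $M$.

A sublattice $C\subseteq M$ defines a twisted torus $R_C\subseteq R$. This is a Noetherian domain, so it has a division ring of fractions $D_C$. For a finitely generated left $R$-module $E$ we set $E_C=D_C\otimes_{R_C}E$. As in \cite{BG}, $\dim E$ is the largest rank of a sublattice $C$ with $E_C\ne0$. A nonzero module is {\em pure} if all its nonzero submodules have the same dimension, and {\em critical} if all its proper quotients have smaller dimension. Critical modules are pure. The coordinate ring of an irreducible variety is critical.
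\end{notation}

The monomials $x^a$ normalize $R_C$, so they act on $E_C$ by semilinear bijections. We note that
\begin{equation}\label{finite}
\dim_{D_C}E_C<\infty\quad\text{if $E_{C'}=0$ for all $C'\supset C$ of larger rank.}
\end{equation}
Indeed, the hypothesis implies that the powers of $x_i$, applied to any one vector, span a finite-dimensional space. Apply this to the generators of $E$ for $i=1,\ldots,n$ in turn.

Write $E=R^k/U$. For $v\in N_\RR$ and $f=\sum d_{a,i}\,x^a\be_i\in R^k$ put
$$\val_v(f)=\min\{\val d_{a,i}+\langle v,a\rangle\}.$$
The associated graded ring of $R$ is the domain $\bar R=\bigoplus_a\gr(D)\,x^a$. The terms attaining the minimum give the initial form $\ini_vf\in\bar R^k$. Let $\ini_vU$ be the span of the initial forms of elements of $U$, and let $\gr_vE=\bar R^k/\ini_vU$.

\begin{lemma}\label{groebner}
There is a finite set $\mathcal G\subset U$ whose initial forms generate $\ini_vU$ for every $v\in N_\RR$.
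\end{lemma}

\begin{proof}
Let $\Omega_t$ be the set of monomials $x^a\be_i$ with $a\in\ZZ_{\ge0}^n$ and $|a|\le t$, and let $U_t$ consist of the elements of $U$ supported on $\Omega_t$. By homogenizing, we view $\bigsqcup_t\Omega_t$ as the set of monomials of a free module over a polynomial ring in $n+1$ variables. Fix a translation invariant total order on the monomials of $R^k$. Call the largest monomial in $\ini_vf$ the leading monomial of $f$, and let $\Lambda_{v,t}$ be the set of leading monomials of $U_t$.

We have $|\Lambda_{v,t}|=\dim_DU_t$. Indeed, elements with distinct leading monomials are independent. Conversely, we find $\dim_DU_t$ leading monomials by choosing one, passing to the hyperplane where its coefficient vanishes, and repeating. So the monomial submodules $\Lambda_v=\bigsqcup_t\Lambda_{v,t}$ share a Hilbert function, and none strictly contains another. Antichains of monomial ideals are finite \cite{Ma}, so every infinite sequence of monomial ideals has a weakly decreasing subsequence. Applying this $k$ times shows that only finitely many $\Lambda_v$ occur.

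For each such $\Lambda$, the space $U_t$ projects isomorphically onto the span of $\Lambda_t$. So for each minimal generator $\mu\in\Lambda_t$ of $\Lambda$ there is a unique element of $U_t$ that equals $\mu$ plus terms outside $\Lambda_t$. Its leading monomial is $\mu$ whenever $\Lambda_v=\Lambda$. Let $\mathcal G$ be the set of all these elements.

Given $f\in U$, multiply by a monomial so that $f\in U_t$. We can cancel the leading term of $f$ within $U_t$, using a term times an element of $\mathcal G$. This either raises $\val_v$, or keeps it and lowers the leading monomial. After finitely many steps $\val_v$ has risen, and $\ini_vf$ has been expressed as required.
\end{proof}

The domains of linearity of the functions $v\mapsto\val_v(g)$, for $g\in\mathcal G$, define a finite polyhedral subdivision of $N_\RR$. For a cell $\sigma$ let $M_\sigma=N_\sigma^\perp\subseteq M$. On the relative interior of $\sigma$ the forms $\ini_vg$ are constant, and they are homogeneous for the grading by $M/M_\sigma$. So $\gr_\sigma E:=\gr_vE$ is graded by $M/M_\sigma$. Its graded pieces are free over the graded division ring $\gr(D)$, and the monomials permute them transitively.

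\begin{definition}
The {\em multiplicity} $m_\sigma\in\ZZ_{\ge0}\cup\{\infty\}$ is the rank over $\gr(D)$ of any graded piece of $\gr_\sigma E$.
\end{definition}

For $E=K[X]$ and a maximal cell of $\cT(X)$, this is the usual multiplicity \cite[Lemma 3.4.7]{MS}. In general, the grading shows that
\begin{equation}\label{free}
\gr_\sigma E\ \text{ is free over $\bar R_C$ of rank }\ m_\sigma\cdot[M:M_\sigma+C]\quad\text{if }C\cap M_\sigma=0.
\end{equation}

The next lemma is the slope decomposition of a difference module, which is classical over fields \cite[Chapter 14]{Ke}. We give a proof that works over division rings.

\begin{lemma}\label{slopes}
Let $V$ be a finite-dimensional vector space over a complete valued division ring, with the valuation $\nu$ defined by a basis. Let $\varphi:V\to V$ be bijective and semilinear for an isometric automorphism. Then $V$ is the direct sum of the subspaces
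$$V_\lambda=\{y\in V\,:\,\nu(\varphi^jy)-j\lambda\text{ is bounded below for }j\in\ZZ\},\qquad\lambda\in\RR.$$
\end{lemma}

\begin{proof}
Define $V_\lambda^+$ and $V_\lambda^-$ by imposing the bound only for $j\ge0$, respectively $j\le0$. These subspaces are stable under $\varphi^{\pm1}$. All norms on a finite-dimensional space are equivalent, so the bounds have the uniform shape $\nu(\varphi^jy)\ge\nu(y)+j\lambda-c$. Applying this to $y=\varphi^j\varphi^{-j}y$ gives $V^-_{\rho'}\cap V^+_{\rho''}=0$ for $\rho'<\rho''$. Hence the sum of the $V_\lambda$ is direct.

To see that they span we use induction on $s=\dim V$. We may assume that $V$ has a basis $y,\varphi y,\ldots,\varphi^{s-1}y$, and that $Py=0$ where $P=c_0+\cdots+c_s\varphi^s$ and $c_0c_s\ne0$. Consider the Gauss valuations $\val_\rho P=\min_i(\val c_i+i\rho)$. If for some $\rho$ the minimum is attained at both $i=0$ and $i=s$, then the recurrence $\varphi^jPy=0$, run in both directions, gives $V=V_\rho$.

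Otherwise there is an interval $[\rho',\rho'']$, with $\rho'<\rho''$, on which the minimum is attained only at one index $0<i<s$. A geometric series then gives an inverse $Q=\sum_{j\in\ZZ}q_j\varphi^j$ of $P$, which converges for all $\rho$ in the interval and satisfies $\val_\rho Q=-\val_\rho P$. The series $Q$ is infinite in both directions. Indeed, an extreme term would be the inverse of $c_0$ or of $c_s\varphi^s$, and these inverses have valuation less than $-\val_\rho P$.

Use subscripts for truncation by degree. The series $Q_{<0}P$ and $Q_{\ge0}P$ are nonzero and add up to $1$, so both are polynomials of degree less than $s$. Thus $y$ is the sum of the nonzero vectors $y'=(Q_{\ge0}P)y$ and $y''=(Q_{<0}P)y$. Since $Py=0$, we have
$$\varphi^jy'=\bigl((\varphi^jQ)_{\ge0}P\bigr)y\quad(j\le0),\qquad
\varphi^jy''=\bigl((\varphi^jQ)_{<0}P\bigr)y\quad(j\ge0).$$
The operators on the right are again polynomials of degree less than $s$, and they satisfy $\val_\rho\ge j\rho$. Hence $y'\in V^-_{\rho'}$ and $y''\in V^+_{\rho''}$. So $V=V^-_{\rho'}\oplus V^+_{\rho''}$ with both summands nonzero, and induction applies.
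\end{proof}

Suppose that $E_C$ is finite-dimensional, and fix $z\in\operatorname{Hom}(C,\RR)$. Let $\hat D$ be the completion of $D_C$ for $\val_z$, and let $\hat E=\hat D\otimes_{R_C}E$, with a valuation $\nu$ defined by a basis. For $v\in N_\RR$ we define the {\em slope space}
$$\hat E_v=\{y\in\hat E\,:\,\nu(x^ay)-\langle v,a\rangle\text{ is bounded below for }a\in M\}.$$

\begin{proposition}\label{decomp}
We have $\hat E=\bigoplus\hat E_v$, the sum over all $v$ with $v|_C=z$. Suppose such a point $v$ lies in the relative interior of the cell $\sigma$. If $m_\sigma=0$ then $\hat E_v=0$. If $m_\sigma>0$ and $C\cap M_\sigma=0$ then
$$\dim_{\hat D}\hat E_v\,=\,m_\sigma\cdot[M:M_\sigma+C].$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{slopes} to $x_1,\ldots,x_n$. Monomials commute up to scalars of valuation zero, so each $x_i$ preserves all $n$ decompositions. By the uniformity of the bounds, their common refinement consists of the spaces $\hat E_v$. For $a\in C$ the monomial $x^a$ acts as a scalar of valuation $z(a)$, so only points with $v|_C=z$ occur.

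Fix such a $v$. Let $F=\hat D\otimes_{R_C}R^k$ and $\hat U=\hat D\otimes_{R_C}U$. The monomials $x^a\be_i$, with $a$ running over representatives of $M/C$, form a basis of $F$. Extend $\val_v$ to $F$ by making this basis orthogonal.

We claim that the kernel of the surjection $F\to\hat E\to\hat E_v$ is the closure of $\hat U$. The map is continuous by the definition of $\hat E_v$, which gives one inclusion. For the other, let $\nu_v(y)$ be the supremum of $\val_v$ over the preimages of $y\in\hat E$ in $F$. Then $\nu_v\ge\nu-c$ for a constant $c$, and $\nu_v(x^ay)=\nu_v(y)+\langle v,a\rangle$. For $y\in\hat E_{v'}$ with $v'\ne v$ we get $\nu_v(y)\ge\langle v'-v,a\rangle-c'$ for all $a\in M$. So $\nu_v(y)=\infty$, and the claim follows.

The elements $d^{-1}f$, with $0\ne d\in R_C$ and $f\in U$, are dense in $\hat U$. Therefore
\begin{equation}\label{gr}
\gr F/\gr\hat U\,=\,\gr(\hat D)\otimes_{\bar R_C}\gr_vE.
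\end{equation}
Choose basis monomials $b_l$ of $F$ whose classes form a basis of \eqref{gr}, and let $W\subseteq F$ be their span. By \eqref{free}, it suffices to show that $W\to\hat E_v$ is bijective. It is injective, since the initial form of a nonzero element of $W$ is not in $\gr\hat U$. In particular there are finitely many $b_l$.

For $\eta>0$ put $H_\gamma=W_{\ge\gamma}+\hat U+F_{\ge\gamma+\eta}$, where the subscripts on the right refer to $\val_v$. Any single $f\in F$ lies in $H_{\val_vf}$ if $\eta$ is small. Choose one $\eta$ that works for all $\be_i$ and all $x_j^{\pm1}b_l$. Then $x_j^{\pm1}H_\gamma\subseteq H_{\gamma\pm v_j}$, so $x^a\be_i\in H_{\langle v,a\rangle}$ for all $a$. Hence $F_{\ge\gamma}\subseteq H_\gamma$ for all $\gamma$. By iteration, $W+\hat U$ is dense in $F$. The image of $W$ in $\hat E_v$ is therefore dense, and it is closed because $\hat D$ is complete.
\end{proof}

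\begin{corollary}\label{cycle}
Suppose $\dim E\le\ell$. Then $m_\sigma$ is zero for $\dim\sigma>\ell$ and finite for $\dim\sigma=\ell$. The chain
$$\cT_\ell(E)=\sum_{\dim\sigma=\ell}m_\sigma[\sigma]$$
is a tropical cycle. It is independent of the presentation, additive in short exact sequences, and nonzero if and only if $\dim E=\ell$. If $C$ has rank $\ell$, then its weighted fiber over a general $z\in\operatorname{Hom}(C,\RR)$ is
\begin{equation}\label{slice}
\cT_\ell(E)_z\,=\,\sum_v\dim_{\hat D}(\hat E_v)\cdot[v].
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{finite}, Proposition~\ref{decomp} applies to every $C$ of rank at least $\ell$. Taking $C$ complementary to $M_\sigma$ gives the first assertion. We also get \eqref{slice}, since $[M:M_\sigma+C]$ is the index of the image of $N_\sigma$ in $C^\vee$. A chain is determined by its general weighted fibers under these projections. The spaces $\hat E_v$ are intrinsic and exact in $E$, and their dimensions add up to $\dim_{D_C}E_C$. This proves everything except balancing.

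Let $\tau$ be a cell of dimension $\ell-1$, and put $\xi=\sum_{\sigma\supset\tau}m_\sigma n_{\sigma,\tau}$, where $n_{\sigma,\tau}$ represents the generator of $N_\sigma/N_\tau$ pointing into $\sigma$. Let $C$ be spanned by $\ell$ Zariski general vectors of $M$. The projection to $\operatorname{Hom}(C,\RR)$ is then injective on all cells of dimension at most $\ell$, and it maps distinct affine spans of $(\ell-1)$-cells to distinct hyperplanes. When $z$ crosses the image of $\tau$ at a general point, the total weight of \eqref{slice} changes, up to sign, by the determinant of the images of $\xi$ and of a basis of $N_\tau$. But this weight is constant. As $C$ is general, we get $\xi\in N_\tau$.
\end{proof}

We write $\cT(E)$ for $\cT_\ell(E)$ when $\ell=\dim E$.

\section{Push-Forward without Finiteness}

Fix a sublattice $B\subseteq M$, not necessarily saturated, and let $\A:N\to B^\vee$ be the restriction map. Elimination now means passing from $R$-modules to $R_B$-modules. We begin with relative dimension zero.

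\begin{proposition}\label{push}
Suppose $\dim E\le e$. Every finitely generated $R_B$-submodule $E'\subseteq E$ satisfies $\cT_e(E')\le\A_*\cT_e(E)$, and equality holds for some $E'$.
\end{proposition}

\begin{proof}
If $B$ has rank less than $e$ then both sides vanish. Otherwise choose $C\subseteq B$ of rank $e$ such that the projection to $\operatorname{Hom}(C,\RR)$ is injective on the cells of both cycles. For any $z$, the definition of the slope spaces gives
$$\hat E'_w\,=\,\hat E'\cap\bigoplus_{\A(v)=w}\hat E_v.$$
Take $z$ general. Lattice indices multiply under composition, so \eqref{slice} yields the inequality. Hence a lattice $C$ chosen for $\A_*\cT_e(E)$ serves for every $E'$. If $E'$ contains a basis of $E_C$, then $\hat E'=\hat E$ and equality holds.
\end{proof}

We reduce to this case by going to infinity in a direction $u\in N_\RR$. Let $M_u\subseteq M$ be the kernel of $u$, and let $L_u=M_u^\perp$ be the smallest rational subspace of $N_\RR$ containing $u$. Let $E_{\ge0}$ and $E_{>0}$ be the $D$-spans in $E$ of the monomials $x^a\be_i$ with $\langle u,a\rangle\ge0$ and $\langle u,a\rangle>0$. The quotient
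$$E^u=E_{\ge0}/E_{>0}$$
is the {\em trailing coefficient module} of \cite{BG}. It is finitely generated over $R_{M_u}$, and its definition does not involve the valuation of $D$. A bar will denote images in $N_\RR/L_u=\operatorname{Hom}(M_u,\RR)$.

\begin{lemma}\label{infinity}
Let $\ell=\dim E$ and $r=\dim L_u\le\ell$. Then $\dim E^u\le\ell-r$ and
$$\cT_{\ell-r}(E^u)\,=\sum_{\dim\sigma=\ell,\ u\in\rec(\sigma)}m_\sigma[\bar\sigma].$$
\end{lemma}

\begin{proof}
If $u\in\rec(\sigma)$, then the rational cone $\rec(\sigma)$ contains a neighborhood of $u$ in $L_u$. So $M_\sigma\subseteq M_u$ and $\dim\bar\sigma=\dim\sigma-r$. Moreover, $\bar v$ lies in the relative interior of $\bar\sigma$ if and only if $v+\lambda u$ lies in that of $\sigma$ for all large $\lambda$. Every $v\in N_\RR$ has this property for exactly one such cell $\sigma$.

For $f\in R^k$, let $f^u$ be the sum of the terms that minimize $\langle u,a\rangle$. The span $U^u$ of the $f^u$ with $f\in U$ is a submodule graded by $M/M_u$. Its homogeneous elements are the $f^u$, and its piece of degree zero is the module of relations of $E^u$. For each $f$ we have $\ini_v(f^u)=\ini_{v+\lambda u}(f)$ when $\lambda$ is large. Using this for all $f\in U$ gives $\ini_v(U^u)\subseteq\ini_\sigma U$, and using it for $f\in\mathcal G$ gives the opposite inclusion.

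Hence $\gr_{\bar v}E^u$ is the sum of the pieces of $\gr_\sigma E$ with degree in $M_u/M_\sigma$. It vanishes outside a union of polyhedra of dimension at most $\ell-r$, so $\dim E^u\le\ell-r$ by Corollary~\ref{cycle}. If $\dim\sigma=\ell$, the same description shows that the multiplicity at a general point of $\bar\sigma$ is $m_\sigma$.
\end{proof}

\begin{corollary}\label{recession}
The recession cycle of $\cT(E)$ is the tropical cycle of $E$ for the trivial valuation.
\end{corollary}

\begin{proof}
Points $u$ with $\dim L_u=\ell$ are dense in every rational cone of dimension $\ell$. By Lemma~\ref{infinity}, the multiplicity of $\rec(\cT(E))$ at such a point is the total weight of $\cT_0(E^u)$. By \eqref{slice} this is $\dim_DE^u$, whatever the valuation. For the trivial valuation all cells are cones.
\end{proof}

The following theorem is the noncommutative form of \eqref{formula}. The modules $E$ and $G$ take the places of $K[X]$ and $K[Y]$, and $\Psi$ takes the place of $\delta\cdot\Phi$.

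\begin{theorem}\label{modules}
Let $E$ be an $R$-module of dimension $e+r$ which is generated by a finitely generated critical $R_B$-submodule $G$ of dimension $e$. Then the image of $\cT(E)$ under $\A$ has dimension at most $e$, and there is an effective balanced fan $\Psi$ of dimension $r$ in $\ker\A$ such that, for general $w$,
$$\rec\bigl(\cT(E)_w\bigr)\,=\,m_w\cdot\Psi.$$
Here $m_w$ is the multiplicity of $\cT(G)$ at $w$. If $E$ is pure then $\Psi\ne0$.
\end{theorem}

\begin{proof}
As an $R_B$-module, $E$ is the sum of the modules $x^aG$. Each of them is the twist of $G$ by an automorphism of $R_B$ which preserves exponents and valuations of coefficients. So $x^aG$ is critical with cycle $\cT(G)$. In particular $E_C=0$ for all $C\subseteq B$ of rank $e+1$. By Proposition~\ref{decomp}, such a lattice $C$ meets $M_\sigma$ nontrivially whenever $m_\sigma>0$. This means that $\dim\A(\sigma)\le e$.

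By additivity, the cycle $\cT_e$ of a subquotient of $x^aG$ is either $\cT(G)$ or zero. Any finitely generated $R_B$-subquotient of $E$ has a finite filtration with factors of this kind. Its cycle is therefore a nonnegative integer multiple of $\cT(G)$.

Let $u\in\ker\A$ satisfy $\dim L_u=r$. Then $B\subseteq M_u$, and $E^u$ is an $R_B$-subquotient of $E$. By Lemma~\ref{infinity}, Proposition~\ref{push} applies to $E^u$. We obtain $\A_*\cT_e(E^u)=\mu(u)\cdot\cT(G)$ for some integer $\mu(u)\ge0$. The lattice of $\bar\sigma$ is the image of $N_\sigma$, so at a general point $w$ this identity reads
\begin{equation}\label{product}
\sum_{\substack{\sigma\,:\,w\in\A(\sigma)\\ u\in\rec(\sigma)}}m_\sigma\cdot\ind(\sigma)\,=\,\mu(u)\cdot m_w.
\end{equation}
The recession cone of $\sigma\cap\A^{-1}(w)$ is $\rec(\sigma)\cap\ker\A$. Choose a rational fan that subdivides all these cones. In each of its $r$-dimensional cones $\tau$ choose a point $u_\tau$ with $\dim L_{u_\tau}=r$. For $u=u_\tau$, the left side of \eqref{product} is the multiplicity of $\tau$ in $\rec(\cT(E)_w)$. So the formula holds with $\Psi=\sum\mu(u_\tau)[\tau]$. This chain is balanced because $\cT(G)\neq0$.

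Now let $E$ be pure. It suffices to find a maximal cell of $\cT(E)$ whose image has dimension $e$, since then some general weighted fiber is nonzero. Choose $C_0\subseteq B$ of rank $e$ with $G_{C_0}\ne0$, and then $C\supseteq C_0$ of maximal rank with $E_C\ne0$. We claim that $C$ has rank $e+r$.

The claim does not involve the valuation, so we may check it for the trivial one. Then $\{v:\gr_vE\ne0\}$ is the Brookes--Groves invariant of $E$. Wadsley \cite{W2} proved that, for a pure module, this set is a finite union of polyhedra of dimension $\dim E$. It maps onto $\operatorname{Hom}(C,\RR)$, by \eqref{finite} and Proposition~\ref{decomp}. So some cell $\sigma$ of dimension $e+r$ has $m_\sigma>0$ and $C\cap M_\sigma=0$. Enlarge $C$ to a lattice $C'$ of rank $e+r$ with $C'\cap M_\sigma=0$. Then $E_{C'}\ne0$ by Proposition~\ref{decomp}, which proves the claim.

Returning to the given valuation, \eqref{slice} shows that some maximal cell $\sigma$ of $\cT(E)$ has $C\cap M_\sigma=0$. Hence $C_0\cap M_\sigma=0$ and $\dim\A(\sigma)=e$.
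\end{proof}

\begin{remark}
The theorem applies to the cycle of every critical $R$-module $E$ and to every $B$. Indeed, $E$ contains a critical $R_B$-submodule $G$ by \cite{BG}, and $RG$ is pure with $\cT(RG)=\cT(E)$.
\end{remark}

\section{Tropical Fibers}

We return to the setting of the Introduction. Weighted tropicalizations and initial degenerations are compatible with extensions of the valued field \cite{Gu}, and so are $\delta$ and $\Phi$. For the proof of Theorem~\ref{main} we may therefore assume that $K$ is complete with value group $\RR$.

Given $z\in\RR^e$, equip $K(t_1,\ldots,t_e)$ with the Gauss valuation $\val t_i=z_i$, and extend it to an algebraic closure $L$. For a variety $V$ that dominates $\TT^e$, let $V_t$ be the fiber over the point $t\in\TT^e(L)$.

\begin{lemma}\label{gauss}
Let $V$ be an irreducible subvariety of a torus, and let $\beta$ be a homomorphism from that torus to $\TT^e$ which is dominant on $V$. For general $z$, the tropicalization of the cycle $[V_t]$ is the weighted fiber $\cT(V)_z$.
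\end{lemma}

\begin{proof}
If two tropicalizations meet in the expected dimension, their stable intersection is the tropicalization of the intersection cycle \cite[\S5.1]{OP}. We apply this to $V_L$ and $\beta^{-1}(t)$. Let $\mathbf B:N\to\ZZ^e$ be the linear map of $\beta$. Then $\beta^{-1}(t)$ tropicalizes to $\mathbf B^{-1}(z)$ with weight $[\ZZ^e:\mathbf B(N)]$. For general $z$ the tropical intersection is transverse, and a maximal cell $\sigma$ contributes the weight $m_\sigma\cdot[\ZZ^e:\mathbf B(N_\sigma)]$. The intersection cycle is $[V_t]$, because $\beta^{-1}(t)$ is a complete intersection and $V_L$ is smooth at the generic points of $V_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
For each maximal cell $\Pi$ of $\cT(Y)$, fix a homomorphism $\TT^d\to\TT^e$ whose linear map sends $N_\Pi$ isomorphically onto $\ZZ^e$. It is dominant, and hence generically finite, on $Y$. Let $w\in\Pi$ be general, with image $z\in\RR^e$. Lemma~\ref{gauss} for $Y$ says that the points of the finite scheme $Y_t$ with valuation $w$ have total length $m_w$.

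Let $F$ be the generic fiber of $X\to Y$. Since $Y_t$ lies over the generic point of $Y$, we have $X_t=F\times_{K(Y)}Y_t$. Therefore
\begin{equation}\label{components}
[X_t]\,=\sum_{y\in Y_t}\len(y)\cdot[F_y],
\end{equation}
where $F_y$ is the base change of $F$ along the embedding $y:K(Y)\to L$. Each $[F_y]$ is a sum of $\delta$ irreducible varieties $W$, whose tropicalization for the trivial valuation is $\Phi$. By Corollary~\ref{recession}, each $\cT(W)$ is a sheet. It lies over the point $\val(y)$.

By Lemma~\ref{gauss} for $X$, these sheets add up to $\cT(X)_z$. Our choice of projection preserves the lattice of $\Pi$, so the part of $\cT(X)_z$ over $w$ is $\cT(X)_w$. It consists of $\delta\cdot m_w$ sheets.
\end{proof}

For part (2) we separate the components $Z_j$ by one more coordinate. For a rational function $g\ne0$ on $X$, let $X^g\subset\TT^n\times\TT^1$ be the closure of its graph, and let $Y^g\subset\TT^d\times\TT^1$ be the closure of the image of $X^g$.

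\begin{lemma}\label{separate}
There is a nonzero $g\in K(X)$, algebraic over $K(Y)$, such that the points of $\cT(X^g)$ over $w$ are the pairs $(v,j)$ with $v\in Z_j$ and $1\le j\le s$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the normalization of $X$. Embed it as a dense open subset of a normal variety $\overline X$ that is proper over $Y$, and let $\overline X\to Y'\to Y$ be the Stein factorization. We pass to Berkovich spaces and use two facts from \cite[\S\S3.3--3.4]{Be}. First, analytification preserves properness and connectedness. Second, a connected normal strictly analytic space stays connected when a nowhere dense closed analytic subset is removed.

The points of $Y^\an$ that tropicalize to $w$ form a strictly affinoid domain, and $K[Y]$ is dense in its algebra. Since $Y'\to Y$ is finite, the preimage of this domain in $(Y')^\an$ is also affinoid, and $K[Y']$ is dense in its algebra. Let $U_1,\ldots,U_q$ be the connected components of that preimage.

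The map $\overline X{}^\an\to(Y')^\an$ is proper and surjective with connected fibers. So the preimage of $U_i$ is a connected analytic domain in $\overline X{}^\an$, and it is normal because $\overline X$ is. Its intersection $V_i$ with $\tilde X^\an$ is therefore nonempty and connected. Tropicalization maps $V_1\cup\cdots\cup V_q$ continuously onto $\cT(X)\cap\A^{-1}(w)$. Thus each $V_i$ maps into a single component $Z_{j(i)}$.

By density there is $g\in K[Y']$ with constant valuation $j(i)$ on each $U_i$. The variety $X^g$ is the image of $\tilde X\setminus\{g=0\}$ under a finite map, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Take $g$ as in Lemma~\ref{separate}. The projection $p:Y^g\to Y$ is generically finite, say of degree $\delta'$. Let $\delta''$ be the number of components of the geometric generic fiber of $X^g\to Y^g$, counted with multiplicity. Since $X^g$ is birational to $X$, we have $\delta=\delta'\delta''$. The points of $\cT(Y^g)$ over $w$ are $(w,1),\ldots,(w,s)$. We define
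$$Y_j\,=\,\delta''\cdot p_*[\ini_{(w,j)}Y^g].$$
For a generically finite map and a point with finite tropical preimage, the push-forwards of the initial degenerations at the preimages add up to the degree times the initial degeneration of the image \cite{BPR}, \cite[Appendix C]{OP}. Applied to $p$, this gives $\sum Y_j=\delta\cdot[\ini_wY]$.

The tropicalization of $\ini_{(w,j)}Y^g$ is the weighted star of $\cT(Y^g)$ at $(w,j)$, by \cite[\S13]{Gu}. This star does not contain the last coordinate axis. So $p$ contracts no component of $\ini_{(w,j)}Y^g$, and $Y_j\ne0$. By \eqref{ST}, the fan $\cT(Y_j)$ is $\delta''$ times the push-forward of the star.

Subdivide $\cT(X^g)$ so that each cell maps into a cell of $\cT(X)$ and into a cell of $\cT(Y^g)$. Take $w'$ so close to $w$ that every cell of these three complexes with a point over $w'$ also has a point over $w$. Cells are convex. So all cells that contain a given point of $\cT(X)$ over $w'$ meet the same component $Z_j$, and no other. We call $j$ the {\em type} of the point. Likewise, a point of $\cT(Y^g)$ over $w'$ has type $j$ if its cells contain $(w,j)$. The two images of a point of $\cT(X^g)$ over $w'$ have the same type, because its cell contains a point $(v,j)$ with $v\in Z_j$.

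Now let $w'$ be general, and write $\cT(X)_{w'}$ as a sum of sheets $\cT(W)$ as in part (1). The function $g$ is algebraic over $K(t_1,\ldots,t_e)$, so it is a nonzero constant on each $W$. Thus $W$ lifts to $X^g_t$ and lies over a point $y\in Y^g_t$. All points of $\cT(W)$ have the type of $\val(y)$. By \eqref{components} for $X^g\to Y^g$, the number of $W$ over $y$ is $\delta''\cdot\len(y)$. By Lemma~\ref{gauss} for $Y^g$, the number of sheets of type $j$ is therefore $\delta''$ times the total weight of the points of type $j$ in $\cT(Y^g)_{w'}$. For $w'$ near $w$, this is the multiplicity of $\cT(Y_j)$ at $w'-w$.
\end{proof}

By \eqref{formula}, the pair $(\cT(X),\A)$ determines the primitive integral cycle $\Upsilon$ of which $\cT(Y)$ is a multiple. It also determines the greatest common divisor $\kappa$ of the sums in \eqref{formula}. We have $\cT(Y)=c\cdot\Upsilon$ for some divisor $c$ of $\kappa$. In general nothing more can be said.

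\begin{proposition}\label{sharp}
For all $e\ge1$, $r\ge0$ and $\kappa\ge1$ there are a weighted fan $\Sigma$ and a map $\A$, with these invariants, such that every positive divisor $c$ of $\kappa$ occurs for some irreducible $X$ with $\cT(X)=\Sigma$.
\end{proposition}

\begin{proof}
We use the trivial valuation and the projection $\alpha:\TT^{e+1}\times\TT^{r+1}\to\TT^{e+1}$. Let $X$ be defined by a general polynomial of degree $c$ in the first $e+1$ variables and a general polynomial of degree $\kappa/c$ in all variables. It is irreducible by Bertini's theorem. Its multiplicities are mixed volumes \cite[Theorem 4.6]{ST}. Hence $\cT(X)=\kappa\cdot\cT(X_0)$, where $X_0$ is the linear space obtained when both degrees are one. This fan does not depend on $c$. For $X_0$ all sums in \eqref{formula} equal $1$, so for $X$ they equal $\kappa$. Finally, $\cT(Y)$ is $c$ times the standard tropical hyperplane.
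\end{proof}

\section{Abstract Tropical Varieties}

Formula \eqref{formula} implies that the general fibers of $\cT(X)$ have proportional recession cycles. This statement makes sense for any tropical cycle, but it does not follow from balancing and connectivity.

\begin{example}
Let $\ell_1,\ell_2$ be the coordinate axes in $\RR^2$. The cycle
$$[\ell_1\times\ell_1]+[\ell_1\times\ell_2]+[\ell_2\times\ell_2]$$
in $\RR^2\times\RR^2$ is connected through codimension one. The general fibers of the first projection are $[\ell_1]+[\ell_2]$ and $[\ell_2]$.
\end{example}

Let $\Sigma\ne0$ be an effective balanced fan of dimension $\ell$. If $\Sigma$ is a weighted subfan of a smooth projective fan $\Delta$, it defines a class $[\Sigma]$ on the toric variety $\PP(\Delta)$. The intersection number of this class with the orbit closure $V(\sigma)$ is $m_\sigma$; see \cite{FS}.

\begin{definition}
The fan $\Sigma$ has the {\em Hodge index property} if, for every such $\Delta$ and all ample classes $h_3,\ldots,h_\ell$, the form $(h_1,h_2)\mapsto\deg(h_1h_2\cdots h_\ell\cdot[\Sigma])$ on $\operatorname{Pic}(\PP(\Delta))_\RR$ has at most one positive eigenvalue.
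\end{definition}

The Bergman fan of every loopless matroid has this property, whether or not the matroid is realizable \cite{AHK,ADH}. The proof below adapts the classical use of the Hodge index theorem for fibered surfaces.

\begin{theorem}
Suppose that $\Sigma$ has the Hodge index property. Let $\A:\ZZ^n\to\ZZ^d$ be any linear map, and let $e$ be the dimension of the image of $\Sigma$. There are nonzero effective balanced fans $\Upsilon$ of dimension $e$ and $\Psi$ of dimension $r=\ell-e$, unique up to reciprocal scaling, such that $\rec(\Sigma_w)=m_w\cdot\Psi$ for general $w$. Here $m_w$ is the multiplicity of $\Upsilon$ at $w$.
\end{theorem}

\begin{proof}
Choose smooth projective fans $\Delta$ and $\Delta'$ that contain $\Sigma$ and its image as subfans, and such that $\A$ defines a morphism $\alpha:\PP(\Delta)\to\PP(\Delta')$. Consider an $e$-dimensional cone $\Pi\in\Delta'$ and an $r$-dimensional cone $\tau\in\Delta$ contained in $\ker\A$. Let $c(\Pi,\tau)$ be the multiplicity of $\tau$ in $\rec(\Sigma_w)$, for general $w\in\Pi$. It is also the multiplicity of $\Pi$ in the push-forward of the star of $\tau$ in $\Sigma$, taken modulo the span of $\tau$. So the rows and columns of the nonnegative integer matrix $c$ are balanced fans. The matrix is nonzero, because some general fiber is nonzero. We must show that it has rank one.

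For real divisor classes $\psi_i$ on $\PP(\Delta')$ and $\varphi_j$ on $\PP(\Delta)$, put
$$P(\psi,\varphi)=\deg\bigl(\alpha^*\psi_1\cdots\alpha^*\psi_e\cdot\varphi_1\cdots\varphi_r\cdot[\Sigma]\bigr).$$
Restricting to $V(\tau)$ and using the projection formula \cite{AR}, we see that $c(\Pi,\tau)$ is the value of $P$ at the toric divisors of the rays of $\Pi$ and $\tau$. So it suffices to factor $P$ into a function of $\psi$ and a function of $\varphi$. We may assume $e,r\ge1$.

Fix ample classes $\psi_2,\ldots,\psi_e$ and $\varphi_2,\ldots,\varphi_r$. Together with $[\Sigma]$ they define a bilinear form on $\operatorname{Pic}(\PP(\Delta))_\RR$. It has at most one positive eigenvalue, since the $\alpha^*\psi_i$ are limits of ample classes. The image of $\alpha^*$ is totally isotropic for this form, because the $(e+1)$-dimensional cycle $\varphi_2\cdots\varphi_r\cdot\Sigma$ has zero push-forward. So that image has dimension at most one modulo the kernel of the form. Thus $P$ has rank at most one as a bilinear function of $(\psi_1,\varphi_1)$.

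It follows that $P\cdot\partial\partial'P=\partial P\cdot\partial'P$ for any derivatives $\partial$ in $\psi_1$ and $\partial'$ in $\varphi_1$. This polynomial identity holds on an open set, hence everywhere, and by symmetry it holds for all pairs $\psi_i,\varphi_j$. Near a point where $P\ne0$, the function $\log|P|$ is therefore the sum of a function of $\psi$ and a function of $\varphi$. We conclude that $P(\psi,\varphi)P(\psi',\varphi')=P(\psi,\varphi')P(\psi',\varphi)$ identically, as required.
\end{proof}

\end{document}
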